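\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{deft}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsq}{\mathfrak{sq}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spe}{\mathfrak{spe}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lam}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subseteq}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
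\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\centerline{\bf The Classification of Locally Finite Split Simple Lie Superalgebras}
\vspace{0.7cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We classify the locally finite simple Lie superalgebras with a splitting Cartan subalgebra over an algebraically closed field of characteristic zero. No invariant form is assumed, and the dimension and the root multiplicities are arbitrary. The infinite dimensional ones are the finitary classical superalgebras and the members of two explicit families, of Witt and of Hamiltonian type. In contrast with Lie algebras, they need not be direct limits of finite dimensional simple ones.

\section{Introduction}
In 1977, Kac \cite{K} classified the finite dimensional simple Lie superalgebras over an algebraically closed field of characteristic zero. Apart from the exceptional ones, they form the special linear and orthosymplectic series, two strange series and four Cartan series. For Lie algebras, the passage to infinite rank was made in 2001 by Neeb and Stumme \cite{NS}: an infinite dimensional locally finite split simple Lie algebra is a finitary special linear, orthogonal or symplectic algebra. Penkov and Strade \cite{PS} then studied decompositions into generalized root spaces.

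The known super versions of these results start from a hypothesis which excludes the Cartan series. In 2004, Penkov \cite{P} treated classically semisimple locally finite Lie superalgebras of countable dimension. In 2013, Yousofzadeh \cite{Y1} classified locally finite root supersystems and proposed them as a tool for the study of locally finite Lie superalgebras. She used them in \cite{Y2} to classify the simple ones having an ad-diagonalizable Cartan subalgebra and a nondegenerate even invariant form. On the side of the Cartan series, Calixto and Hoyt \cite{CH} studied the representations of the direct limit $W(\infty).$

Here we solve the classification problem without any such hypothesis. We only ask that the locally finite simple Lie superalgebra $L$ be the sum of its generalized root spaces with respect to a Cartan subalgebra $\h,$ as every member of Kac's list is. We prove (Theorem \ref{main}) that if $L$ is infinite dimensional, it belongs to one of three families, each defined over an arbitrary infinite set $I$:
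\begin{itemize}
\item the finitary special linear, orthosymplectic, periplectic and queer superalgebras;
\item the superalgebras $W(I,D)$ of derivations of a Grassmann algebra, where $D$ is any space of diagonal $I\times I$-matrices containing the finitary traceless ones;
\item the Hamiltonian superalgebras $H_\nu(I;Z,w,\phi),$ which depend on an algebra $Z$ of formal series, a conformal factor $w$ and a family $\phi$ of phases.
\end{itemize}
We also decide when two pairs $(L,\h)$ of this list are isomorphic. The first family is the known one \cite{NS,P,Y2}. The other two contain the standard direct limits of the Cartan series, but they are much larger. For instance, there are $2^{\aleph_0}$ mutually nonisomorphic $W(I,D)$ of countable dimension which are not direct limits of finite dimensional simple Lie superalgebras. The classification also shows that the invariant form assumed in \cite{Y2} exists as soon as the root system is symmetric.

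Section 2 fixes the notation and recalls what we need from \cite{K}. In Section 3, we show that $L$ can be approximated by finite dimensional simple subquotients which respect its root decomposition, and we construct the two new families. The approximation adapts the idea of Kegel covers of locally finite groups \cite{KW}; see \cite{BS} for Lie algebras. Section 4 contains the classification, with one subsection for each family and a last one for the consequences.

\section{Preliminaries}
The ground field $\F$ is algebraically closed and of characteristic zero. Subalgebras and ideals are $\Z_2$-graded, homomorphisms are even and simple Lie superalgebras are nonabelian. A Lie superalgebra is {\it locally finite} if its finitely generated subalgebras are finite dimensional.

For a set $I,$ we let $\{\ep_i\mid i\in I\}$ be the basis of the free vector space on $I,$ and $\ep_T:=\sum_{i\in T}\ep_i$ for a finite subset $T.$ If $M$ is graded by $\bigoplus_i\Z\ep_i$ and $J\sub I,$ then $M[J]$ is the sum of the components of $M$ whose degrees are supported in $J.$ A homomorphism is {\it graded} if it preserves degrees. Unless stated otherwise, the letter $J,$ with or without decorations, denotes a finite set with at least five elements.

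\begin{deft}
Suppose that $\h$ is a locally nilpotent subalgebra of a locally finite Lie superalgebra $L.$ For $\alpha\in\h_\ev^*,$ set
$$L^\alpha:=\{x\in L\mid \hbox{for each $h\in\h_\ev,$ $(\ad h-\alpha(h))^kx=0$ for some $k$}\}.$$
We say $L,$ or $(L,\h),$ is {\it split} if $L=\bigoplus_\alpha L^\alpha$ and $L^0=\h.$ Then $\h$ is called a {\it splitting Cartan subalgebra} and $R:=\{\alpha\mid L^\alpha\neq0\}$ is called the {\it root system}. An {\it isomorphism of split superalgebras} is an isomorphism matching the Cartan subalgebras.
\end{deft}

A split Lie superalgebra is graded by $\h^*_\ev,$ and each of its finite subsets lies in a finite dimensional graded subalgebra. The setting of \cite{NS,Y2} is the special case in which $\h$ is even and ad-diagonalizable.

\begin{lem}\label{gen}
If $L$ is a locally finite split simple Lie superalgebra, then $R\ne\{0\}$ and $\h=\sum_{\alpha\neq0}[L^\alpha,L^{-\alpha}].$
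\end{lem}
\begin{proof}
A nonzero homogeneous element $x$ lies in the ideal generated by $[L,x].$ So there is a finite dimensional subalgebra $B\ni x$ in which the ideal $\mathfrak a$ generated by $x$ satisfies $\mathfrak a=[B,\mathfrak a].$ Hence $L$ is not locally nilpotent, and $R\neq\{0\}.$ Now $\sum_{\alpha\ne0}(L^\alpha+[L^\alpha,L^{-\alpha}])$ is a nonzero ideal.
\end{proof}

We next describe the infinite series of \cite{K}, each with its standard toral subalgebra $\ft.$

\smallskip\noindent\underline{Classical series}: Let $I=I_0\uplus I_1$ have at least five elements. We denote by $X(I)$ one of the following Lie superalgebras of matrices with finitely many nonzero entries, by $\ft$ its subalgebra of diagonal matrices and by $\Delta(I)$ its set of nonzero roots. In the table, $i\neq j$ run over $I$ and $k$ runs over $I_1.$
$$\begin{tabular}{|c|l|}
\hline
$X(I)$&$\Delta(I)$\\\hline
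$\fsl(I_0|I_1)$&$\ep_i-\ep_j$\\\hline
$\fsq(I)$&$\ep_i-\ep_j$\\\hline
$\osp(2I_0|2I_1)$&$\pm\ep_i\pm\ep_j,\ \pm2\ep_k$\\\hline
$\osp(2I_0+1|2I_1)$&$\pm\ep_i\pm\ep_j,\ \pm\ep_i,\ \pm2\ep_k$\\\hline
$\spe(I)$&$\pm\ep_i\pm\ep_j,\ 2\ep_i$\\\hline
\end{tabular}$$
Here $\fsq(I)$ consists of the matrices $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ with ${\rm tr}\,b=0,$ and $\spe(I)$ of the matrices $\left(\begin{smallmatrix}a&b\\c&-a^t\end{smallmatrix}\right)$ with ${\rm tr}\,a=0,$ $b^t=b,$ $c^t=-c.$ The root spaces have dimension $1|1$ for $\fsq$ and are one dimensional otherwise. Those whose roots are not of the form $\pm2\ep_i$ already generate $X(I).$ For infinite $I,$ the superalgebra $X(I)$ is simple, and it is split with respect to the centralizer of $\ft.$

For finite $J,$ $X(J)$ is simple unless it contains the identity matrix, which can happen only for $\fsl$ and $\fsq.$ In all cases its quotient $\bar X(J)$ by the center is simple. Let $E(J)$ be the span of $\Delta(J)$ in the free vector space on $J.$ A nonzero element of $E(J)$ vanishing on $\ft$ has full support. By \cite[Proposition 5.1.2]{K}, an even derivation of $\bar X(J)$ is inner up to a multiple of the derivation defining the standard $\Z$-grading. Therefore
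\begin{equation}\label{der}
\parbox{4.2in}{an even derivation of $\bar X(J)$ which kills $\ft$ acts on the weight space of $\gamma\in\Delta(J)\cup\{0\}$ by a scalar depending linearly on $\gamma.$}
\end{equation}

\noindent\underline{Witt series}: Let $S$ be one of $W(n),$ $S(n),$ $\tilde S(n),$ $n=|J|,$ realized by derivations of the Grassmann algebra on $\{\xi_j\mid j\in J\},$ and let $\ft:=S\cap\sum_j\F\xi_j\partial_j.$ As a vector space, $S=\bigoplus_{k\geq-1}S_k,$ where $S_k$ has parity $k.$ For $k\ge0,$ $S_k$ consists of derivations of degree $k.$ The space $S_{-1}$ has the basis $\delta_j:=\partial_j,$ except that $\delta_j:=(1-\prod_i\xi_i)\partial_j$ for $\tilde S(n).$ For $k\geq0,$ we have $[\delta_j,S_k]\sub S_{k-1},$ and no nonzero element of $S_k$ commutes with all $\delta_j.$

The weights of $S_k$ have the form $\ep_T-\ep_j$ with $|T|=k+1.$ Distinct vectors of this form which occur in $S$ define distinct functionals on $\ft.$ Those with $j\notin T$ all occur, with multiplicity one. The multiplicity of $\ep_j$ is at least $n-2,$ and the zero weight space is $\ft.$

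\smallskip\noindent\underline{Hamiltonian series}: Fix $\nu\in\{0,1\}.$ Let $\Lam_J=\bigoplus_k\Lam_J^k$ be the Grassmann algebra on the $n=2|J|+\nu$ generators $\xi_j,\eta_j$ $(j\in J)$ and, if $\nu=1,$ $\zeta.$ Formulas involving $\zeta$ are to be omitted if $\nu=0.$ We equip $\Lam_J$ with the Poisson bracket for which $\{\xi_j,\eta_j\}=\{\zeta,\zeta\}=1$ and the other pairs of generators commute. We set $p_j:=\xi_j\eta_j$ and $\ft:=\sum_j\F p_j,$ so that $\xi_j,\eta_j,\zeta$ have weights $\ep_j,-\ep_j,0.$

The derived algebra $\g_J:=\bigoplus_{k<n}\Lam_J^k$ is perfect and is generated by its nonzero weight spaces. The quotient $H_J:=\g_J/\F$ is the simple superalgebra $H(n),$ and $\tilde H_J:=\Lam_J/\F$ has no nonzero solvable ideal. We have $\Lam^2_J\cong\mathfrak{so}(n),$ and $\Lam^1_J,$ $\Lam_J^3$ are nonisomorphic simple $\Lam_J^2$-modules. Using orthonormal generators, one sees that
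\begin{equation}\label{cubic}
\{\Lam_J^3,\Lam_J^k\}=\Lam_J^{k+1}\qquad(1\leq k\leq n-2).
\end{equation}

We have listed eight {\it types}: five classical ones, the Witt type and two Hamiltonian ones. We call $|J|$ the {\it rank}. By Kac's classification, every finite dimensional simple Lie superalgebra of sufficiently large dimension has one of these types.

\begin{lem}\label{signed}
Fix a classical type. An injective linear map $\iota:E(J)\to E(J')$ with $\iota(\Delta(J))\sub\Delta(J')$ is induced by $\ep_j\mapsto\pm\ep_{\sigma(j)}$ for an injection $\sigma:J\to J'.$ For $\fsl$ and $\fsq,$ the sign does not depend on $j.$
\end{lem}
\begin{proof}
For $\fsl$ and $\fsq,$ fix $j_0\in J.$ The roots $\iota(\ep_j-\ep_{j_0}),$ $j\ne j_0,$ differ pairwise by roots. Two roots $\ep_a-\ep_b$ and $\ep_c-\ep_d$ differ by a root only if $a=c$ or $b=d.$ So our roots all have the same first index or all have the same second index.

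For the other types, set $v_j:=\iota(\ep_j)=\sum_av_{ja}\ep_a.$ For $i\neq j,$ the vectors $v_i\pm v_j$ are integral and of $\ell^1$-norm at most $2.$ So the $v_j$ have coordinates in $\frac12\Z,$ they share the same set $K$ of nonintegral coordinates, and $\sum_a\max(|v_{ia}|,|v_{ja}|)\leq2.$ If $K\neq\emptyset,$ this inequality shows that the supports of all $v_j$ lie in a set of at most four elements, contrary to linear independence. So the $v_j$ are integral. If one of them had norm $2,$ its support would contain the supports of the others, which is again impossible.
\end{proof}

\begin{lem}\label{limit}
Suppose that $(G_\lambda)$ is an inverse system of linear algebraic groups over a directed set and $(\cX_\lambda)$ is an inverse system of nonempty sets. If $G_\lambda$ acts simply transitively on $\cX_\lambda$ and the transition maps are equivariant, then $\varprojlim\cX_\lambda\neq\emptyset.$
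\end{lem}
\begin{proof}
In each $\cX_\lambda,$ consider the family consisting of $\emptyset$ and the orbits of closed subgroups. It is closed under intersections and satisfies the descending chain condition. So a subfamily with the finite intersection property has nonempty intersection. The fibers of the transition maps belong to these families, and so do the images of their members. These are the hypotheses of \cite[Chapter III, \S7.4, Theorem 1]{B}, whose conclusion is our assertion.
\end{proof}

\section{Locally finite split simple Lie superalgebras}
\subsection{Simple sections}
In this subsection, $(L,\h)$ is an infinite dimensional locally finite split simple Lie superalgebra.

\begin{deft}
A {\it section} of $L$ is a surjective homomorphism $\pi:N\to S$ with graded kernel, where $N$ is a finite dimensional graded subalgebra of $L$ and $S$ is simple. We grade $S$ by $S^\alpha:=\pi(N^\alpha).$ The section {\it covers} a subspace $U$ if $U\sub N$ and $\pi$ is injective on $U.$
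\end{deft}

\begin{lem}\label{dense}
For each finite dimensional subspace $U$ of $L,$ there are a finite dimensional graded subalgebra $B$ and a nonzero perfect graded ideal $N$ of $B$ containing $U$ such that each ideal of $B$ meeting $U$ nontrivially contains $N.$
\end{lem}
\begin{proof}
Let $\mathcal E$ be the associative algebra generated by $\ad L$ and the parity automorphism. Then $L$ is a simple $\mathcal E$-module. An endomorphism $c$ of this module satisfies $c[x,y]=[x,cy]=[cx,y].$ By Lemma \ref{gen}, there are $h\in\h_\ev$ and $x\neq0$ with $[h,x]=x.$ The elements $c^kx=(\ad c(h))^kx$ span a finite dimensional space. By Schur's lemma, $c$ is therefore algebraic, and hence a scalar. By the density theorem, each linear endomorphism of a finite dimensional subspace of $L$ is induced by an element of $\mathcal E.$

Enlarge $U$ so that it is graded and $[U,U]\neq0.$ Choose $B\supseteq U$ so large that the endomorphisms of $U$ are induced by the algebra generated by $\ad B$ and the parity automorphism, and that the ideal of $B$ generated by $[U,U]$ contains $U.$ The ideal $N$ of $B$ generated by $U$ has the required properties.
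\end{proof}

The next proof replaces the structure theory of differentiably simple superalgebras \cite{C} by a direct argument.

\begin{Pro}\label{cover}
There is a type such that each finite dimensional subspace of $L$ is covered by sections of this type and of arbitrarily large rank.
\end{Pro}
\begin{proof}
As there are finitely many types and $\dim L=\infty,$ it is enough to cover each finite dimensional subspace $U$ by some section. Apply Lemma \ref{dense} to $U$ to get $(B_1,N_1),$ and then to $B_1$ to get $(B,N).$ Let $K$ be a maximal ideal of $N.$ Since $N$ is perfect, $N/K$ is simple and $N$ has only finitely many maximal ideals. So $K$ is stable under the identity component of $\Aut N,$ and hence under all even derivations of $N.$ In particular, $K$ is graded and $[B_\ev,K]\sub K.$

Let $m:=\dim B_\od$ and let $K^{m+1}$ be the span of the products of $m+1$ elements of $K.$ If we apply at most $m$ derivations from $\ad B$ to such a product, each resulting term has a factor in $K$ and its other factors in $N,$ so it lies in $K.$ By the Poincar\'e--Birkhoff--Witt theorem, the ideal of $B$ generated by $K^{m+1}$ is thus contained in $K.$ It does not contain $N,$ so it meets $B_1$ trivially. Therefore $K\cap B_1$ is a nilpotent ideal of $B_1.$ It cannot contain $N_1,$ and so $K\cap U=0.$
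\end{proof}

We fix a type as in Proposition \ref{cover}, call it the {\it type of $L$} and consider only sections of this type. For elements of $S,$ the word {\it degree} refers to the grading inherited from $L,$ and the word {\it weight} refers to $\ft.$

\begin{lem}\label{bar}
Let $\pi:N\to S$ be a section. The identification of $S$ with its model in Section 2 can be chosen so that $\ft\sub S^0$ and, in the Hamiltonian types, each $\Lam_J^k$ $(0<k<n)$ is graded. There is then a linear map $\h_\ev^*\to\ft^*,$ $\alpha\mapsto\bar\alpha,$ such that the elements of $S^\alpha$ have weight $\bar\alpha.$ In particular, the weight spaces are graded.
\end{lem}
\begin{proof}
The grading of $S$ is defined by a torus $\mathbb T$ of $\Aut S.$ The weight decomposition, together with the standard $\Z$-grading in the Hamiltonian types, is defined by a torus whose Lie algebra contains $\ad\ft.$ Since maximal tori are conjugate, we may assume that the two tori commute. Then $\mathbb T$ fixes $\ft,$ and the first assertion follows. Lift $\ft$ linearly to $N^0_\ev$ and let $\bar\alpha$ be the composition of $\alpha$ with this lift. For $t\in\ft,$ the operator $\ad t$ is semisimple and its only eigenvalue on $S^\alpha$ is $\bar\alpha(t).$
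\end{proof}

We always choose the identification in this way.

\subsection{The Witt family}
Let $I$ be an infinite set and let $\Gamma$ be the Grassmann algebra on $\{\xi_i\mid i\in I\},$ graded by $\deg\xi_i=\ep_i.$ For a finite set $T\sub I,$ let $\xi_T$ be the product of the $\xi_i,$ $i\in T,$ in some order. We identify $d=(d_i)\in\F^I$ with the derivation $\sum_id_i\xi_i\partial_i,$ and set $e_i:=\xi_i\partial_i.$ (Derivations given by infinite sums are used for a different purpose in \cite{MP}.)

The homogeneous derivations of $\Gamma$ are the multiples of $\xi_T\partial_j$ with $j\notin T$ and the derivations $\xi_Td$ with $d|_T=0.$ They span a Lie superalgebra $\cW=\bigoplus_{k\geq-1}\cW_k,$ where $k$ is the sum of the coefficients of the degree. It is locally finite. Indeed, a finite subset lies in $W(J)\ltimes(\Gamma[J]\ot U),$ where $W(J)$ is the derivation superalgebra of $\Gamma[J]$ and $U$ is a finite dimensional space of elements of $\F^I$ vanishing on $J.$

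\begin{deft}
Let $D_\circ$ be the span of all $e_i-e_j$ and let $D$ be a subspace with $D_\circ\sub D\sub\F^I.$ Set $D(T):=\{d\in D\mid d|_T=0\}$ and
$$W(I,D):=\bigoplus_{T,\;j\notin T}\F\xi_T\partial_j\oplus\bigoplus_T\xi_TD(T).$$
\end{deft}

For countable $I,$ the choices $D=D_\circ$ and $D=\sum_i\F e_i$ give the standard direct limits $S(\infty)$ and $W(\infty).$

\begin{Pro}\label{witt}
$W(I,D)$ is a locally finite simple Lie superalgebra with the ad-diagonalizable splitting Cartan subalgebra $D.$
\end{Pro}
\begin{proof}
Set $M_{-1}:=\cW_{-1},$ $M_0:=D+\sum_{i\neq j}\F\xi_i\partial_j$ and, for $k\geq1,$ $M_k:=\{y\in\cW_k\mid[\partial_i,y]\in M_{k-1}\hbox{ for all }i\}.$ As $M_0$ is a subalgebra, the Jacobi identity and induction show that its Cartan prolongation $\bigoplus_kM_k$ is a subalgebra. If $d|_T=0,$ then
\begin{equation}\label{lower}
[\partial_i,\xi_Td]=\pm\xi_{T\setminus\{i\}}d\quad(i\in T),\qquad[\partial_i,\xi_Td]=\pm d_i\xi_T\partial_i\quad(i\notin T).
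\end{equation}
It follows that $\bigoplus_kM_k=W(I,D).$

Since $D_\circ$ separates the degrees, $D$ is a splitting Cartan subalgebra and every ideal is graded. By repeated brackets with the $\partial_i,$ a nonzero ideal contains some $\partial_j,$ and then it contains all of them. So it contains all $\xi_T\partial_j$ $(j\notin T)$ and all $\xi_TD(T\cup\{i\})$ $(i\notin T).$ As $D_\circ\sub D,$ the latter spaces span $\xi_TD(T).$
\end{proof}

\subsection{The Hamiltonian family}
Let $I$ be an infinite set and $\nu\in\{0,1\}.$ Let $C$ be the commutative algebra of all formal sums $\sum_Tc_Tp_T,$ where $T$ runs over the finite subsets of $I,$ $c_T\in\F,$ $p_T:=\prod_{i\in T}p_i$ and $p_i^2=0.$ It is an inverse limit of finite dimensional local algebras. So $e^f,$ $\log(1+f)$ and $(1+f)^{\pm1/2}$ are defined when $f$ has no constant term. We call a unital subalgebra {\it algebraic} if its elements without constant term are nilpotent. Such a subalgebra is local and is closed under these operations.

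Let $C_J$ (resp. $C_i$) consist of the sums involving no $p_j$ with $j\in J$ (resp. not involving $p_i$). Each $f\in C$ can be written uniquely as
$$f=r_if+p_i\nabla_if\qquad(r_if,\ \nabla_if\in C_i),$$
and $r_i$ is an algebra homomorphism. Let $\cP$ be the direct union of the Poisson superalgebras $\Lam_J\ot C_J,$ $J\sub I,$ in which the bracket is $C_J$-bilinear. It is graded by the weights, and $\cP[J]=\Lam_J\ot C_J.$ Taking constant terms in $C_J$ gives homomorphisms $q_J:\cP[J]\to\Lam_J,$ which identify $\cP^\alpha$ with $\varprojlim_J\Lam_J^\alpha.$ We also write $q_J$ for the induced maps modulo $\F.$

For $f\in C,$ $x\in\cP$ of weight $\sum_ic_i\ep_i,$ $u,v\in C_i,$ and for $\phi\in C_i,$ $\psi\in C_j$ $(i\ne j)$ without constant terms, the Leibniz rule gives
\begin{equation}\label{brackets}
\begin{gathered}
\{f,x\}=\Big(\sum_ic_i\nabla_if\Big)x,\qquad\{u\xi_i,v\eta_i\}=uv,\\
\{e^\phi\xi_i,e^\psi\xi_j\}=e^{\phi+\psi}(\nabla_j\phi-\nabla_i\psi)\xi_i\xi_j.
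\end{gathered}
\end{equation}

We use two kinds of graded automorphisms. If $\Phi\in C$ has no constant or linear terms, then $E_\Phi:=\exp\ad\Phi$ is a Poisson automorphism of $\cP.$ It fixes $C$ and $\zeta,$ and multiplies $\xi_i$ and $\eta_i$ by $e^{\nabla_i\Phi}$ and $e^{-\nabla_i\Phi}.$ If $a\in C_J$ has constant term $1,$ then
$$\sigma_a:f\ot c\mapsto f\ot a^{1-k/2}c\qquad(f\in\Lam_J^k,\ c\in C_J)$$
is an automorphism of the Lie superalgebra $\cP[J].$

Finally, suppose that $\phi_j\in C_j$ without constant terms are given for $j$ in a finite or countable subset of $I,$ which we enumerate as $1,2,\ldots.$ Set $r_{<i}:=r_1\cdots r_{i-1}$ and $\Phi:=\sum_ip_ir_{<i}\phi_i.$ Since $\phi_j=r_{<j}\phi_j+\sum_{i<j}p_ir_{<i}\nabla_i\phi_j,$ we get the homotopy formula
\begin{equation}\label{homotopy}
\phi_j-\nabla_j\Phi=\sum_{i<j}p_i\,r_{<i}(\nabla_i\phi_j-\nabla_j\phi_i).
\end{equation}

\begin{deft}\label{datum}
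A {\it Hamiltonian datum} $(Z,w,\phi)$ on $I$ consists of an algebraic subalgebra $Z$ of $C,$ an element $w\in C$ with constant term $1$ and elements $\phi_i\in C_i$ $(i\in I)$ without constant terms such that, for all $i,j\in I,$
\begin{itemize}
\item[(H1)] $p_i\in wZ$ and $\nabla_i(wZ)\sub Z,$
\item[(H2)] $w(\nabla_i\phi_j-\nabla_j\phi_i)\in Z.$
\end{itemize}
Let $\cA$ be the associative subalgebra of $\cP$ generated by $Z$ and
$$w^{-1/2}e^{\phi_i}\xi_i,\qquad w^{-1/2}e^{-\phi_i}\eta_i\quad(i\in I),\qquad w^{-1/2}\zeta.$$
We denote the image of $\{w\cA,w\cA\}$ in $\cP/\F$ by $H_\nu(I;Z,w,\phi).$
\end{deft}

The factor $w$ plays the role of a conformal change of a Poisson bracket, as in the theory of Jacobi brackets \cite{Ki}.

\begin{lem}\label{local}
Suppose that $(Z,w,\phi)$ is a Hamiltonian datum and $J\sub I.$ Set $w_J:=(\prod_{j\in J}r_j)w$ and $Y_J:=Z\cap C_J.$

(i) As a consequence of {\rm(H1)} alone, $r_iZ\sub Z$ and $w\nabla_iZ\sub Z$ for $i\in I,$ $w_JZ=wZ,$ and $Z=\bigoplus_{T\sub J}p_Tw_J^{-|T|}Y_J.$

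(ii) There is $\Phi$ with $\phi_j-\nabla_j\Phi\in Z$ for all $j\in J.$ This also holds for countable $J.$

(iii) $w\cA[J]=E_\Phi\sigma_{w_J}(\Lam_J\ot Y_J).$
\end{lem}
\begin{proof}
$(i)$ From $r_if=f-p_i\nabla_if$ and (H1), we get $r_i(wZ)\sub wZ.$ So $w_J/w$ is a unit of $Z.$ For $i\in J$ and $z\in Z,$ we have $w_Jr_iz=r_i(w_Jz)\in w_JZ$ and $w_J\nabla_iz=\nabla_i(w_Jz)\in Z.$ The decomposition of $Z$ follows by iterating $z=r_iz+(p_i/w_J)(w_J\nabla_iz).$

$(ii)$ The $i$-th summand in (\ref{homotopy}) is the image under $r_{<i}$ of the product of $p_i/w$ and $w(\nabla_i\phi_j-\nabla_j\phi_i).$ So it lies in $Z.$

$(iii)$ The product of the two generators with index $i$ is $p_i/w\in Z.$ Hence $\cA[J]$ is generated by $Z,$ $w^{-1/2}\zeta$ and the generators with indices in $J.$ Up to units of $Z,$ these are the images under $E_\Phi$ of $w_J^{-1/2}\zeta,$ $w_J^{-1/2}\xi_j$ and $w_J^{-1/2}\eta_j.$ By $(i),$ $\cA[J]=E_\Phi(\bigoplus_k\Lam_J^k\ot w_J^{-k/2}Y_J).$ Now multiply by $w_J.$
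\end{proof}

\begin{Pro}\label{ham}
$H_\nu(I;Z,w,\phi)$ is a locally finite simple Lie superalgebra. Its zero weight space is a splitting Cartan subalgebra whose even part is not ad-diagonalizable, and its roots are the finite sums $\sum_ic_i\ep_i$ with $c_i\in\{0,\pm1\}.$
\end{Pro}
\begin{proof}
By Lemma \ref{local}, $w\cA$ is a Lie subalgebra of $\cP,$ and its derived algebra $P$ is the direct union of subalgebras $P_J\cong\g_J\ot Y_J.$ So $P$ is locally finite and is generated by its nonzero weight spaces. On $P_J,$ the map $q_J$ is the reduction modulo the maximal ideal of $Y_J$ followed by an automorphism of $\g_J.$

Let $\mathfrak a$ be an ideal of $P$ containing an element $f\notin\F.$ For all large $J,$ we have $f\in P_J$ and $q_J(f)\notin\F,$ so that $q_J(\mathfrak a\cap P_J)=\g_J.$ Then $\{P_J,\mathfrak a\cap P_J\}$ is a $Y_J$-submodule of $P_J$ mapping onto $\g_J.$ By Nakayama's lemma it equals $P_J.$ Thus $\mathfrak a=P,$ which proves simplicity.

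Let $f\in P^0_\ev\sub wZ.$ By (\ref{brackets}) and (H1), $f$ acts on the space of weight $\sum_ic_i\ep_i$ as multiplication by an element of $Z.$ Up to a nilpotent summand, this element is the scalar $\sum_ic_i\ep_i(f),$ where $\ep_i(f)$ is the coefficient of $p_i$ in $f.$ These functionals are linearly independent because $p_i\in P.$ Moreover $P^0$ is nilpotent, as its even part is central in it. Finally, for distinct $i,j\in J,$ the element $p_ip_j/w_J\in P$ acts on $P^{\ep_i}$ by a nonzero nilpotent operator.
\end{proof}

\begin{Example}
In the following data, $\phi=0.$

(1) Take $w=1$ and let $Z$ be generated by the $p_i.$ This gives the standard direct limit of the superalgebras $H_J.$

(2) Take $I=\{1,2,\ldots\},$ $w=1,$ and let $Z$ be generated by the $p_i$ and the elements $z_i:=\sum_{k\geq i}p_ip_{i+1}\cdots p_k.$ The relation $z_i=p_i(1+z_{i+1})$ shows that $z_i^2=0$ and that $Z$ is stable under all $r_j$ and $\nabla_j.$

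(3) For $d\in\F^I,$ take $w=1+\sum_id_ip_i$ and let $Z$ be generated by the elements $p_i/w.$ With $w_i:=r_iw,$ the element $\nabla_i(p_Tw^{1-|T|})$ equals $p_{T\setminus\{i\}}w_i^{1-|T|}$ if $i\in T$ and $(1-|T|)d_ip_Tw_i^{-|T|}$ otherwise. As $w_i/w=1-d_ip_i/w$ is a unit of $Z,$ (H1) holds. If $d$ has infinite support, then $w\notin Z,$ and Proposition \ref{iso} below shows that $w$ cannot be normalized to $1.$
\end{Example}

\section{Classification of locally finite split simple Lie superalgebras}
In this section, $(L,\h)$ is an infinite dimensional locally finite split simple Lie superalgebra. We consider its possible types in turn.

\subsection{Classical type}
We assume that $L$ has the classical type $X.$ A {\it chart} is a pair $(\psi,\lambda)$ consisting of an embedding $\psi:X(J)\to L$ and an injective linear map $\lambda:E(J)\to\h_\ev^*$ such that $\psi(X(J)^\gamma)=L^{\lambda(\gamma)}$ for all $\gamma\in\Delta(J).$

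\begin{lem}\label{chart}
Each finite subset of $L$ lies in the image of a chart.
\end{lem}
\begin{proof}
Let $\pi:N\to S=\bar X(J_\pi)$ be a section. For $h\in\h_\ev,$ the map acting on each $S^\alpha$ as $\alpha(h)$ is an even derivation which kills $\ft.$ By (\ref{der}) and Lemma \ref{bar}, there is a linear map $\lambda_\pi:E(J_\pi)\to\h^*_\ev$ such that the weight space of $\gamma\in\Delta(J_\pi)\cup\{0\}$ is $S^{\lambda_\pi(\gamma)}.$ As $\overline{\lambda_\pi(\gamma)}=\gamma|_\ft,$ the map $\lambda_\pi$ is injective on $E(J)$ for $J\subsetneq J_\pi.$

For $\alpha\neq0,$ each finite dimensional subspace of $L^\alpha$ embeds in a root space of some section. Comparing dimensions, we see that for every section $\pi$ and $\gamma\in\Delta(J_\pi),$ the space $L^{\lambda_\pi(\gamma)}$ lies in $N$ and is mapped bijectively onto the root space of $\gamma.$

By Lemma \ref{gen}, the given finite set lies in the subalgebra generated by finitely many $L^\alpha$ with $\alpha\neq0.$ Cover them by a section $\pi$ of large rank. Their roots then lie in $\lambda_\pi(\Delta(J))$ for some $J\subsetneq J_\pi.$ Let $M\sub N$ be generated by the spaces $L^{\lambda_\pi(\gamma)},$ $\gamma\in\Delta(J).$ Since $J\neq J_\pi,$ we can regard $X(J)$ as a subalgebra of $S,$ and $\pi(M)=X(J).$ It remains to prove that $\pi|_M$ is injective.

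Cover $N$ by a section $\pi'$ of large rank. Then $\lambda_\pi(\Delta(J))\sub\lambda_{\pi'}(\Delta(J'))$ for some $J'\subsetneq J_{\pi'}.$ Lemma \ref{signed} applies to $\lambda_{\pi'}^{-1}\lambda_\pi:E(J)\to E(J')$ and gives an injection $\sigma.$ The image of $\Delta(J)$ lies in $\Delta(\sigma J)$ and contains all its roots other than possibly some $\pm2\ep_i.$ So $M\cong\pi'(M)=X(\sigma J).$ For $\fsl$ and $\fsq,$ this gives $\dim M=\dim X(J).$ For the other types, it shows that $M$ is simple. In either case $\pi|_M$ is injective.
\end{proof}

\begin{Thm}[Classification Theorem for Classical Type]\label{thmC}
There is an infinite set $I=I_0\uplus I_1$ such that $L\cong X(I)$ as split superalgebras.
\end{Thm}
\begin{proof}
The charts are directed by inclusion of their images. By Lemma \ref{signed}, an inclusion induces a signed injection of the index sets, and these are compatible with composition. We first remove the signs.

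For $\spe,$ all signs are positive, because $2\ep_j$ is a root and $-2\ep_j$ is not. For $\osp,$ choose once and for all one vector from each pair $\pm\lambda(\ep_j)$ occurring in a chart. Sign changes are induced by automorphisms of $X(J),$ so we may assume that $\lambda(\ep_j)$ is always the chosen vector. The injections preserve the partition, since $j\in J_1$ if and only if $2\ep_j$ is a root. For $\fsl$ and $\fsq,$ keep only the charts above a fixed one. There is an automorphism of $X(J)$ inducing $-1$ on the roots, and $J_0$ and $J_1$ may be interchanged. So we may assume that the injections from the fixed chart have positive sign and, for $\fsl,$ preserve the partition. Then all injections have these properties.

Let $I$ be the direct limit of the index sets. The maps $\lambda$ combine to an injective linear map on $E(I)$ which identifies $\Delta(I)$ with $R\setminus\{0\}.$ For $J\sub I,$ the set $\cX_J$ of graded embeddings $X(J)\to L$ is nonempty. Its members have the same image, so the group of graded automorphisms of $X(J)$ acts simply transitively on it. Lemma \ref{limit}, applied to the restriction maps, gives a graded embedding $X(I)\to L.$ It is onto by Lemma \ref{gen}.
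\end{proof}

\subsection{Witt type}
We assume that $L$ has Witt type.

\begin{lem}\label{Wroots}
There is a linearly independent family $\{\ep_i\mid i\in I\}$ in $\h_\ev^*,$ with $I$ infinite, such that each root has the form $\ep_T-\ep_j$ and its root space has parity $|T|-1.$ All $\ep_T-\ep_j$ with $j\notin T$ are roots, and $\dim L^{-\ep_j}=1.$
\end{lem}
\begin{proof}
Let $\pi:N\to S$ be a section. As $\F\delta_j$ is a weight space, $\delta_j$ is homogeneous; let $-a_j$ be its degree. Using brackets with the $\delta_j$ and induction on $k,$ we see that an element of $S_k$ of weight $\ep_T-\ep_j$ has degree $\sum_{i\in T}a_i-a_j.$

Let $\pi':N'\to S'$ cover $N.$ We claim that each $a_j$ is one of the elements $a'_l$ attached to $\pi'.$ For distinct $i,j,k,$ the element $\xi_j(\xi_i\partial_i-\xi_k\partial_k)$ does not commute with $\delta_j.$ So there are odd elements $x\in N^{-a_j}$ and $y\in N^{a_j}$ with $[x,y]\neq0.$ Their images in $S'$ are odd weight vectors with a nonzero bracket in $\ft'.$ Hence they cannot both lie in $\bigoplus_{k\geq1}S'_k,$ and one of them is a multiple of some $\delta'_l.$ It is not $\pi'(y),$ because $\dim N^{a_j}>1.$ This proves the claim.

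Let $\{\ep_i\mid i\in I\}$ be the set of the elements $a_j$ of all sections. Each finite subset is a proper subset of the set attached to a single section. So its image under the map of Lemma \ref{bar} is linearly independent. The remaining assertions hold in each section, and hence in $L$ by Proposition \ref{cover}.
\end{proof}

\begin{Thm}[Classification Theorem for Witt Type]\label{thmW}
There are an infinite set $I$ and a subspace $D_\circ\sub D\sub\F^I$ such that $L\cong W(I,D)$ as split superalgebras. The pair $(I,D)$ is unique up to a bijection of $I.$
\end{Thm}
\begin{proof}
By Lemma \ref{Wroots}, the sum of the coefficients of a root defines a $\Z$-grading $L=\bigoplus_{k\geq-1}L_k,$ and $L_{-1}$ has a basis of elements $x_j\in L^{-\ep_j}.$ We define a graded linear map $\theta:L\to\cW$ inductively by
$$\theta(x_j)=\partial_j,\qquad[\partial_j,\theta(y)]=\theta([x_j,y])\quad(j\in I).$$
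To see that this is possible, let $y\in L_k$ be homogeneous, $k\geq0,$ and fix $l\in I.$ The elements $f_j:=\theta([x_j,y])(\xi_l)$ of $\Gamma$ have polynomial degree $k,$ and almost all of them vanish because of the grading. Since $[x_i,x_j]=0,$ they satisfy $\partial_if_j=-\partial_jf_i.$ So $\theta(y)(\xi_l):=\frac1{k+1}\sum_j\xi_jf_j$ has the required derivatives.

An element of $\cW_k,$ $k\geq0,$ is determined by its brackets with the $\partial_j.$ So induction on $k+k'$ gives $\theta([y,y'])=[\theta(y),\theta(y')]$ for $y\in L_k,$ $y'\in L_{k'}.$ As $L$ is simple, we may identify it with $\theta(L).$

By Lemma \ref{Wroots}, $L$ contains all $\xi_T\partial_j$ with $j\notin T.$ Set $D:=L^0$ and write $L^{\ep_T}=\xi_TF_T,$ where $F_T\sub\F^I$ consists of elements vanishing on $T.$ For distinct $j,k\notin T,$ we have $[\xi_T\xi_j\partial_k,\xi_k\partial_j]=\xi_T(e_j-e_k).$ Together with (\ref{lower}), this gives
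$$D_\circ(T)\sub F_T\sub D(T).$$
Let $i\notin T$ and $d\in F_{\{i\}}.$ After adding an element of $D_\circ(\{i\}),$ we have $d|_T=0,$ and then $[\xi_T\partial_i,\xi_id]=\xi_Td.$ Therefore
$$F_{\{i\}}\sub F_T+D_\circ\qquad(i\notin T).$$
In particular, $F_{\{i\}}+D_\circ$ does not depend on $i.$ The only nonzero roots whose negatives are roots are $\pm\ep_i$ and $\ep_i-\ep_j,$ so Lemma \ref{gen} gives $D=D_\circ+\sum_iF_{\{i\}}.$ Hence $F_T+D_\circ=D$ for every $T,$ and so $D(T)=F_T+D_\circ(T)=F_T.$ This means that $L=W(I,D).$

For uniqueness, the $-\ep_i$ are the odd roots of multiplicity one whose negatives are roots, and $D=\{(\ep_i(h))_{i\in I}\mid h\in\h\}.$
\end{proof}

\subsection{Hamiltonian type}
We assume that $L$ has the Hamiltonian type with parameter $\nu.$ We first find the roots, then embed $L$ in $\cP/\F,$ and finally identify the image.

\begin{lem}\label{Hroots}
There is a linearly independent family $\{\ep_i\mid i\in I\}$ in $\h^*_\ev,$ with $I$ infinite and $R\sub\bigoplus_i\Z\ep_i,$ such that each section can be written as a graded homomorphism $\pi:N\to H_{J_\pi}$ with $J_\pi\sub I.$
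\end{lem}
\begin{proof}
Let $\pi:N\to H_J$ be a section. By Lemma \ref{bar}, the elements $\xi_i,\eta_i,\zeta,$ $\xi_i\zeta$ and $\xi_i\eta_j$ $(i\neq j)$ are homogeneous. Let $a_i,b_i,c$ be the degrees of $\xi_i,\eta_i,\zeta.$ Up to sign, $\ad(\xi_i\eta_j)$ maps $\xi_j$ to $\xi_i$ and $\eta_i$ to $\eta_j,$ while $\ad(\xi_i\zeta)$ maps $\zeta$ to $\xi_i$ and $\eta_i$ to $\zeta.$ So $\kappa:=a_i+b_i$ does not depend on $i,$ and $\kappa=2c$ if $\nu=1.$ We show that $\kappa=0.$

Choose a finite dimensional subspace $U$ of $\h_\ev$ which separates the points of the span of the degrees of $N,$ and cover $N+U$ by a section $\pi':N'\to S'.$ For $h\in U,$ we have $\pi'(h)=t+f,$ where $t\in\ft'$ and $f$ is a polynomial in the $p'_l$ without linear terms. As $\ad f$ is nilpotent, $\alpha(h)=\bar\alpha(t)$ for each degree $\alpha$ of $S',$ where the bar refers to $\pi'.$ So $\alpha\mapsto\bar\alpha$ is injective on the span of the degrees of $N.$

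For $j\neq i,$ the element $p_j=\{\xi_i,\eta_ip_j\}$ has degree zero. So there are odd elements $x\in N^{a_i}$ and $y\in N^{-a_i}$ with $\pi([x,y])=p_j.$ Then $\ad[x,y]$ is not nilpotent on $N,$ and hence $\ad\pi'([x,y])$ is not nilpotent. Thus one of $\pi'(x),$ $\pi'(y)$ has a nonzero linear part. As $a_i\neq0,$ it follows that $\bar a_i\in\{\pm\ep'_l\},$ and the same holds for $\bar b_i.$ A nonzero vector is an ordered sum of two elements of $\{\pm\ep'_l\}$ in at most two ways, while the $\bar a_i$ are distinct. Therefore $\bar\kappa=0,$ and so $\kappa=0.$

Using brackets with the generators and induction, we now see that in every section, an element of weight $\sum_ic_i\ep_i$ has degree $\sum_ic_ia_i.$ The $a_i$ are linearly independent by Lemma \ref{bar}. Applied to $\pi',$ this shows that each $a_i$ is one of the $\pm a'_l.$ To finish, choose one element from each pair $\pm a_i$ occurring in a section, and interchange $\xi_i$ and $\eta_i$ where necessary.
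\end{proof}

\begin{Pro}\label{embed}
There is a graded embedding $L\to\cP/\F$ such that $q_J(L[J])=\tilde H_J$ for all $J\sub I.$
\end{Pro}
\begin{proof}
Let $\cX_J$ be the set of surjective graded homomorphisms $L[J]\to\tilde H_J$ and let $G_J$ be the group of graded automorphisms of $\tilde H_J.$ We use two facts. A homomorphism onto $\tilde H_J$ kills each locally nilpotent ideal. For $J\sub J',$ the kernel of $q_J:\tilde H_{J'}[J]\to\tilde H_J$ is nilpotent.

Fix a section $\pi_0:N_0\to H_{J_0}$ with $J\subsetneq J_0.$ Then $\psi_0:=q_J\pi_0$ maps $B_0:=N_0[J]$ onto $\tilde H_J.$ Let $B\supseteq B_0$ be a finite dimensional graded subalgebra of $L[J],$ and cover $B+N_0$ by a section $\pi.$ The kernel $\mathfrak n$ of $q_J\pi|_B$ is a nilpotent ideal of codimension at most $\dim\tilde H_J,$ and $\psi_0$ kills $\mathfrak n\cap B_0.$ Counting dimensions, we get $\mathfrak n\cap B_0=\ker\psi_0$ and $B=B_0+\mathfrak n.$ So $\psi_0$ has a unique extension to a homomorphism $B\to\tilde H_J,$ and its kernel is $\mathfrak n.$

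These extensions define an element of $\cX_J$ with locally nilpotent kernel. Every other element of $\cX_J$ kills this kernel, so $G_J$ acts simply transitively on $\cX_J.$ For $J\sub J',$ an element of $G_{J'}$ preserves $\tilde H_{J'}[J]$ and its radical $\ker q_J.$ This gives a homomorphism $G_{J'}\to G_J,$ for which the map $\cX_{J'}\to\cX_J,$ $\psi\mapsto q_J\psi|_{L[J]},$ is equivariant. By Lemma \ref{limit}, there is a compatible family $(\psi_J).$ It defines a nonzero graded homomorphism $L\to\cP/\F,$ which is injective since $L$ is simple.
\end{proof}

We identify $L$ with its image, and let $P$ be the Lie subalgebra of $\cP$ generated by the spaces $L^\alpha\sub\cP^\alpha,$ $\alpha\neq0.$ By Lemma \ref{gen}, $L=P/(P\cap\F).$ So $P$ is locally finite, and $q_J(P[J])=\Lam_J$ because $\{\xi_j,\eta_j\}=1.$

\begin{lem}\label{darboux}
For each $J\sub I,$ there are $\Phi_J\in C$ without constant or linear terms, $w_J\in C_J$ with constant term $1$ and an algebraic subalgebra $Y_J$ of $C_J$ such that, for $g:=E_{\Phi_J}\sigma_{w_J}$ and all $\alpha\neq0$ supported in $J,$
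$$P^\alpha=g(\Lam_J^\alpha\ot Y_J).$$
\end{lem}
\begin{proof}
We write $\Lam^k$ for $\Lam_J^k$ and proceed in three steps.

\smallskip\noindent{\bf Step 1.} {\it There is $g$ such that $P':=g^{-1}(P[J])$ contains $\Lam^1$ and $\Lam^2.$} Choose a finite dimensional graded subalgebra $B$ of $P[J]$ with $q_J(B)=\Lam_J.$ The quadratic part of $q_J$ is a surjective homomorphism $B_\ev\to\Lam^2,$ and its linear part is an equivariant surjection $\ell:B_\od\to\Lam^1.$ By \cite{M}, a torus of automorphisms of a finite dimensional Lie algebra preserves a Levi subalgebra. So $B_\ev$ has a graded subalgebra $\mathfrak s$ mapping isomorphically onto $\Lam^2.$ Take the degree zero component of an $\mathfrak s$-equivariant splitting of $\ell.$ Its image $V$ has a homogeneous basis $x_j,y_j,z$ lifting $\xi_j,\eta_j,\zeta.$

The $\mathfrak s$-module $S^2V$ is the sum of a trivial module and a simple module containing $x_j^2.$ Since $\cP^{2\ep_j}=0,$ the bracket kills the latter. So there is $w_J\in C$ with constant term $1$ such that
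$$\{v,v'\}=\{\ell(v),\ell(v')\}w_J\qquad(v,v'\in V).$$
Write $x_j=u_j\xi_j$ and $y_j=v_j\eta_j$ with $u_j,v_j\in C_j.$ By (\ref{brackets}), $w_J=u_jv_j\in C_j$ for each $j\in J,$ so $w_J\in C_J.$ In the same way, $z=w_J^{1/2}\zeta.$ Define $\phi_j\in C_j$ by $u_j=w_J^{1/2}e^{\phi_j}.$ The relation $\{x_i,x_j\}=0$ gives $\nabla_i\phi_j=\nabla_j\phi_i.$ By (\ref{homotopy}), there is $\Phi_J$ with $\phi_j=\nabla_j\Phi_J$ for $j\in J.$ Thus $g(\Lam^1)=V.$

An element of $g^{-1}(\mathfrak s)$ acts on $\Lam^1$ as an element of $\Lam^2$ does, so it differs from that element by an element of the center $C_J.$ Taking brackets, we get $\Lam^2\sub P'.$

\smallskip\noindent{\bf Step 2.} {\it The space $Y:=\{a\in C_J\mid\Lam^1\ot a\sub P'\}$ is an algebraic subalgebra, and $\Lam^k\ot Y\sub P'$ for $1\leq k<n.$} By Step 1, $1\in Y,$ and $P'$ is a $\Lam^2$-submodule which is stable under differentiation with respect to the generators of $\Lam_J.$ In particular, $P'\cap(\Lam^1\ot C_J)=\Lam^1\ot Y.$

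As $g$ is $C_J$-linear, $q_J(P')=\Lam_J.$ So $P'$ contains an element of parity $n$ whose coefficient $c\in C_J$ at the top monomial is a unit. Differentiating it $n-3$ times, we get an element $f\ot c+f'$ of $P'$ with $0\neq f\in\Lam^3$ and $f'\in\Lam^1\ot C_J.$ Since $\Lam^3$ and $\Lam^1$ are nonisomorphic simple modules, $\Lam^3\ot c\sub P'.$ Bracketing twice with $\Lam^1\ot Y,$ we obtain
$$\Lam^2\ot cY\sub P'\quad\hbox{and}\quad cYY\sub Y.$$
For $a\in cY,$ we have $(\ad(p_j\ot a))^m\xi_j=\xi_j\ot a^m,$ so $a$ is algebraic over $\F$ by local finiteness. In particular, $c^{-1}\in\F[c],$ and $cY\sub Y$ implies $cY=Y.$ So $Y$ is an algebraic subalgebra. Now $\Lam^3\ot Y=\{\Lam^2\ot Y,\Lam^3\ot c\}\sub P',$ and (\ref{cubic}) completes this step.

\smallskip\noindent{\bf Step 3.} {\it An element $f\in P'$ of nonzero weight lies in $\Lam_J\ot Y.$} We may assume that $f$ is even or odd, say $f=f_k+f_{k-2}+\cdots$ with $f_m\in\Lam^m\ot C_J.$ Here $1\leq k<n,$ since the weight is nonzero. The derivatives of $f$ of order $k-1$ are those of $f_k,$ and they lie in $\Lam^1\ot Y.$ So $f_k\in\Lam^k\ot Y\sub P'.$ We subtract $f_k$ and use induction on $k.$ The lemma follows with $Y_J:=Y.$
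\end{proof}

\begin{Thm}[Classification Theorem for Hamiltonian Type]\label{thmH}
There is a Hamiltonian datum $(Z,w,\phi)$ on an infinite set $I$ such that $L\cong H_\nu(I;Z,w,\phi)$ as split superalgebras.
\end{Thm}
\begin{proof}
With the notation of Lemma \ref{darboux}, set $\phi_i^J:=\nabla_i\Phi_J$ for $i\in J$ and
$$Z_J:=\bigoplus_{T\sub J}p_Tw_J^{-|T|}Y_J.$$
This is an algebraic subalgebra of $C,$ generated by $r_iZ_J$ and $r_jZ_J$ for any two distinct $i,j\in J.$ For $i\in J,$ Lemma \ref{darboux} gives
\begin{equation}\label{rootspaces}
P^{\ep_i}_\od=(r_iZ_J)\,w_J^{1/2}e^{\phi_i^J}\xi_i,\qquad P^{-\ep_i}_\od=(r_iZ_J)\,w_J^{1/2}e^{-\phi_i^J}\eta_i.
\end{equation}
Hence $r_iZ_J=\{a\in C_i\mid aP_\od^{\ep_i}\sub P_\od^{\ep_i}\}.$ It follows that $Z_J=Z_{J'}$ whenever $J\sub J',$ so $Z:=Z_J$ does not depend on $J.$ Comparing (\ref{rootspaces}) for $J\sub J',$ we also see that the elements $w_J^{1/2}e^{\pm\phi_i^J}$ and $w_{J'}^{1/2}e^{\pm\phi_i^{J'}}$ differ by factors in $Z$ with constant term $1.$ Therefore $w_J/w_{J'}\in Z$ and $\phi_i^J-\phi_i^{J'}\in Z.$

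Take $w$ to be one of the $w_J$ and, for each $i\in I,$ take $\phi_i$ to be one of the $\phi_i^J.$ For every $J,$ we have $wZ=\bigoplus_{T\sub J}p_Tw_J^{1-|T|}Y_J,$ which gives (H1). For $i,j\in J,$ we have $\nabla_i\phi_j^J=\nabla_j\phi_i^J$ and $\phi_i-\phi_i^J\in Z.$ So (H2) follows from Lemma \ref{local}$(i).$

As in the proof of Lemma \ref{local}$(iii),$ the algebra $\cA$ of this datum satisfies $w\cA[J]=E_{\Phi_J}\sigma_{w_J}(\Lam_J\ot Y_J).$ So $P$ and $\{w\cA,w\cA\}$ have the same nonzero weight spaces. Both are generated by these spaces, and hence they coincide.
\end{proof}

\begin{Pro}\label{iso}
Two members of the Hamiltonian family are isomorphic as split superalgebras if and only if they have the same $\nu$ and their data are related by a sequence of the following operations:

(a) multiplying $w$ by an element of $Z$ with constant term $1$ and adding to each $\phi_i$ an element of $Z\cap C_i$ without constant term;

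(b) replacing each $\phi_i$ by $\phi_i+\nabla_i\Phi,$ where $\Phi\in C$ has no constant or linear terms;

(c) substituting $p_i\mapsto cs_ip_{\tau(i)}$ throughout and taking the image of $s_i\phi_i$ as the new $\phi_{\tau(i)},$ where $\tau$ is a bijection of the index sets, $c\in\F^\times$ and $s_i=\pm1.$

\noindent In particular, one can take $\phi=0$ if $I$ is countable.
\end{Pro}
\begin{proof}
Operation $(a)$ does not change $w\cA,$ and $(b)$ is induced by $E_\Phi.$ Operation $(c)$ is induced by relabeling, interchanging some $\xi_i$ and $\eta_i,$ and multiplying each monomial of total degree $k$ in the odd generators by $c^{k/2-1}.$

Conversely, let $\gamma:L\to L'$ be an isomorphism of split superalgebras. We have $\nu=1$ if and only if $\h_\od\neq0.$ The $\pm\ep_i$ are the nonzero roots $\alpha$ for which some root does not vanish on $[L^\alpha_\od,L^{-\alpha}_\od].$ So after $(c),$ we may assume that $\gamma$ is graded. The maps $q_J$ send $L[J]$ and $L'[J]$ onto $\tilde H_J$ with locally nilpotent kernels. Hence $\gamma$ induces compatible elements of the groups $G_J,$ and so extends to a graded automorphism of $\cP/\F.$

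Write $\gamma(\xi_i)=u_i\xi_i$ and $\gamma(\eta_i)=v_i\eta_i$ with $u_i,v_i\in C_i.$ These are units, since $\{C,\xi_i\}=\cP^{\ep_i}_\od$ and $\{C,\eta_i\}=\cP^{-\ep_i}_\od.$ Moreover $c_i:=u_iv_i$ is a scalar, since $\{\xi_i,\eta_i\}\in\F.$ For $f\in C,$ the identity $\nabla_if=\{\{f,\xi_i\},\eta_i\}$ gives $\gamma(\nabla_if)\equiv c_i\nabla_i\gamma(f)$ modulo $\F.$ Also $\gamma$ preserves the coefficient of $p_j,$ which is the eigenvalue of $f$ on $\tilde H_J^{\ep_j}.$ So for each $j\in T,$ $\gamma$ multiplies the coefficient of $p_T$ by $\prod_{i\in T\setminus\{j\}}c_i^{-1}.$ Taking $|T|=2,$ we see that all $c_i$ are equal. After $(c),$ they equal $1$ and $\gamma$ is the identity on $C/\F.$

Write $u_i$ as a scalar multiple of $e^{\psi_i}.$ By (\ref{brackets}), $\nabla_i\psi_j=\nabla_j\psi_i.$ So the coefficient of $p_{T\setminus\{i\}}$ in $\psi_i$ does not depend on $i\in T,$ and $\psi_i=\nabla_i\Phi$ for a single $\Phi.$ After $(b),$ $\gamma$ acts by scalars on the spaces $\cP_\od^{\pm\ep_i}.$ So $L$ and $L'$ have the same odd root spaces for the roots $\pm\ep_i.$ By the argument following (\ref{rootspaces}), their data are related by $(a).$ The last assertion follows from Lemma \ref{local}$(ii).$
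\end{proof}

\subsection{The complete list}
We can now state the classification in full.

\begin{Thm}[Classification Theorem]\label{main}
A locally finite split simple Lie superalgebra over $\F$ either is finite dimensional, and so belongs to Kac's list, or is isomorphic as a split superalgebra to a member of exactly one of the following families, in which $I$ is infinite:
$${\small\begin{tabular}{|c|c|c|c|}
\hline
family&superalgebra&$\dim L^\alpha$ $(\alpha\in R\setminus\{0\})$&$\ad\h_\ev$\\\hline
classical&$X(I)$&at most $2$&diagonalizable\\\hline
Witt&$W(I,D)$&$1$ or infinite; both occur&diagonalizable\\\hline
Hamiltonian&$H_\nu(I;Z,w,\phi)$&infinite&not diagonalizable\\\hline
\end{tabular}}$$
Conversely, all members of these families are locally finite split simple Lie superalgebras.

The split superalgebra $X(I)$ determines, and is determined by, its type together with $|I|$ for $\fsq$ and $\spe,$ the pair $(|I_0|,|I_1|)$ for $\osp,$ and the corresponding unordered pair for $\fsl.$ The isomorphisms of split superalgebras within the other two families are given by Theorem \ref{thmW} and Proposition \ref{iso}.
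\end{Thm}
\begin{proof}
The list is complete by Proposition \ref{cover} and Theorems \ref{thmC}, \ref{thmW} and \ref{thmH}. The converse and the last two columns follow from the constructions and Propositions \ref{witt} and \ref{ham}, and these columns separate the families. By Lemma \ref{signed}, the invariants of $X(I)$ can be read off from its roots and their parities.
\end{proof}

The next corollary locates the superalgebras of \cite{P} and \cite{Y2} among all split ones.

\begin{cor}
Suppose that $(L,\h)$ is an infinite dimensional locally finite split simple Lie superalgebra.

(i) $L$ is classical if and only if $\dim L^\alpha<\infty$ for all $\alpha\neq0.$

(ii) If $\h$ is even and ad-diagonalizable, then $R=-R$ if and only if $L$ has a nondegenerate even invariant form. In this case $L$ is special linear or orthosymplectic, and $R$ is a locally finite root supersystem in the sense of \cite{Y1}.
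\end{cor}
\begin{proof}
Part $(i)$ is contained in Theorem \ref{main}. In $(ii),$ $L$ is of type $\fsl,$ $\osp$ or $\spe,$ or of Witt type, and $R=-R$ holds only in the first two cases. In these cases the supertrace gives the form, and $R$ occurs in the classification of \cite{Y1}. Conversely, a nondegenerate invariant form pairs $L^\alpha$ with $L^{-\alpha}.$
\end{proof}

By \cite{NS}, a locally finite split simple Lie algebra is a direct limit of finite dimensional simple ones, and there are three of countably infinite dimension. Both facts fail for Lie superalgebras, even when isomorphisms are not required to respect $\h.$

\begin{cor}
(i) If $\dim D/D_\circ\geq2,$ then $W(I,D)$ is not a direct limit of finite dimensional simple Lie superalgebras.

(ii) Among these, there are $2^{\aleph_0}$ Lie superalgebras of countable dimension which are mutually nonisomorphic.
\end{cor}
\begin{proof}
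$(i)$ In the notation of Proposition \ref{witt}, the even part of $W(I,D)$ maps onto $M_0,$ and hence onto the abelian Lie algebra $D/D_\circ.$ For each member $S$ of Kac's list, $\dim S_\ev/[S_\ev,S_\ev]\leq1.$ So two elements of $D$ which are independent modulo $D_\circ$ lie in no finite dimensional simple subalgebra.

$(ii)$ Let $I=\{1,2,\ldots\}.$ For an infinite set $\Sigma=\{\ell_1,\ell_2,\ldots\}$ of primes, set $d:=(1/\ell_i)_{i\in I}$ and $L:=W(I,\F d+\sum_i\F e_i).$ For $x\in L_\ev,$ let $\Omega(x)$ be the additive group generated by the eigenvalues of $\ad x.$ It depends only on the component $x_0\in M_0$ of $x,$ which is the sum of a finitary matrix and $cd$ for some $c\in\F.$ After a linear change of finitely many $\xi_i,$ the matrix $x_0$ is triangular. Then $\Omega(x)$ is generated by its diagonal entries, almost all of which equal $c/\ell_i.$

If $c=0,$ then $\Omega(x)$ is finitely generated. Otherwise, let $\Omega'$ be any finitely generated subgroup of full rank. The set of primes occurring as orders of elements of $\Omega(x)/\Omega'$ differs from $\Sigma$ by a finite set. So the isomorphism class of $L$ determines $\Sigma$ up to a finite set, and there are $2^{\aleph_0}$ such classes of sets.
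\end{proof}

\end{document}
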